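\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Rtwo}{\mathcal R_2}
\newcommand{\Op}{\mathcal O}
\newcommand{\Cl}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\Val}{\mathcal V_{\le1}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
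\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\begin{frontmatter}

\title{Scott topologies among continuous lattices: the Lawson--Mislove problem, a median law, and the $2$-reflection of core-compact dcpos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1990, Lawson and Mislove asked which distributive continuous lattices have a spectrum that carries the Scott topology. We prove that they are exactly the continuous lattices satisfying the countable median law
\[
\bigwedge_{i\ne j}(w_i\vee w_j)=\bigvee_i\bigwedge_{j\ne i}w_j\qquad(i,j\in\N).
\]
These are also exactly the continuous lattices isomorphic to the Scott topology of some dcpo. In topological terms, a locally compact sober space is a Scott space if and only if, whenever a compact set $K$ lies in an open set $V$, every infinite subset of $K$ has two points with a common lower bound in $V$. It follows that the sobrification of a core-compact Scott space is a Scott space and coincides with the reflection into the reflective hull of the two-element chain. We also show that the subprobabilistic powerdomain preserves stable compactness of Scott spaces, and that no identities characterize Scott topologies among all spatial frames.
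\end{abstract}

\end{frontmatter}

\section{Introduction}

Three dualities connect domain theory with lattice theory. Lawson and Hoffmann showed that completely distributive lattices are the Scott topologies of continuous dcpos; see \cite{Lawson1979,Gierz2003}. In 1983, Gierz, Lawson and Stralka \cite{GLS1983} extended this to distributive hypercontinuous lattices and quasicontinuous dcpos. Both results sit inside the duality of Hofmann and Lawson \cite{HL1978} between distributive continuous lattices and locally compact sober spaces. In the first two cases the topology of the spectrum is the Scott topology of its specialization order. In the third it need not be, as any infinite compact Hausdorff space shows.

In 1990, Lawson and Mislove \cite[Problem~528]{LM1990} asked for a characterization of the distributive continuous lattices whose spectrum is a Scott space. Hypercontinuity is sufficient, but Lawson's compact semilattices without small subsemilattices \cite{Lawson1970,Lawson1973} show that it is not necessary. Chen, Kou and Lyu \cite{CKL2021} obtained a necessary condition: the Scott and upper topologies of the opposite lattice must agree. This condition was studied further in \cite{CKLY2025}. In 2026, Jia and Xi \cite{JiaXi2026} considered the problem for countable frames.

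A related line of work began with Ho and Zhao \cite{HoZhao2009}, who investigated which lattices have the form $\Gamma(D)$, the lattice of Scott-closed subsets of a dcpo $D$, and whether $\Gamma(D)$ determines $D$. Ho, Goubault-Larrecq, Jung and Xi \cite{HGJX2018} showed that it does not. He, Lyu, Chen and Kou \cite{HLCK2026} recently proved that it does determine the reflection $\mathbf L_2D$ of $D$ into the reflective hull $\Rtwo$ of the two-element chain. They obtain $\mathbf L_2D$ by removing points from the order sobrification $\widehat D$ in a transfinite process. Points have to be removed precisely when the sobrification of the Scott space of $D$ fails to be a Scott space. So, for a general frame, being a Scott topology is weaker than having a Scott space as spectrum.

In this paper we solve the Lawson--Mislove problem and show that these two properties coincide for continuous lattices. Recall that a lattice is distributive if and only if it satisfies the median law
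\[
(a\vee b)\wedge(b\vee c)\wedge(c\vee a)=(a\wedge b)\vee(b\wedge c)\vee(c\wedge a).
\]
The answer is the same law in countably many variables:
\begin{equation}\tag{M}\label{eq:M}
\bigwedge_{i\ne j}(w_i\vee w_j)=\bigvee_i\bigwedge_{j\ne i}w_j\qquad(i,j\in\N).
\end{equation}

\begin{theorem}\label{thm:main}
For a continuous lattice $L$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $L$ is distributive, and the hull-kernel topology of $\Spec L$ is the Scott topology of its specialization order.
\item $L$ is isomorphic to the Scott topology of some dcpo.
\item $L$ satisfies \eqref{eq:M}.
\item $L$ is distributive, and for all $u\ll v$ there is $r\in\N$ such that, whenever $w_1,\dots,w_r\in L$ satisfy $v\le w_i\vee w_j$ for all $i\neq j$, some $w_i$ lies above $u$.
\item $L$ is distributive, and whenever a compact set $K$ lies in an open set $V$ of $\Spec L$, every infinite subset of $K$ has two distinct points with a common lower bound in $V$.
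\end{enumerate}
\end{theorem}

No countability, coherence or meet-continuity is assumed. As a consequence, $\mathbf L_2D=\widehat D$ for every core-compact dcpo $D$. Hence a core-compact dcpo belongs to $\Rtwo$ exactly when it is sober, and every non-sober one gives a counterexample to the Ho--Zhao problem. As a second application, we prove that the Scott and weak topologies agree on the subprobabilistic powerdomain of every dcpo whose Scott space is stably compact.

The main work is the implication (v)$\Rightarrow$(i), in which directed sets must be produced from lower bounds of pairs. A Ramsey argument embeds the closed sets in a compact topological semilattice; this step is an analogue of Lawson's joint continuity theorem for compact semilattices \cite{Lawson1976}. We then pass to the closure of a lower set in two steps, first along sequences and then along a countably directed set. This division, and the use of meets of rapidly convergent sequences, come from Lawson's treatment of compact semilattices \cite{Lawson1973}, \cite[Section~VI-2]{Gierz2003}. In our setting such meets are only closed sets, and each step needs a further argument to obtain points. The first uses a triangular array with decreasing columns, a device also used by He and Zhang \cite{HeZhang2026} for meet-continuous coherent dcpos. The second uses minimal $\sigma$-ideals of closed sets. The easy implication (i)$\Rightarrow$(v) is close to \cite[Lemma~3.1]{He2026a}.

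Section~\ref{sec:prelim} collects preliminaries and proves that \eqref{eq:M} is necessary. Section~\ref{sec:heights} constructs the compact semilattice. Sections~\ref{sec:chains} and~\ref{sec:ideals} carry out the two steps and prove Theorem~\ref{thm:main}. Section~\ref{sec:consequences} contains the applications. Section~\ref{sec:continuity} shows that, without continuity, Scott topologies cannot be characterized by identities.

\section{Preliminaries and the median law}\label{sec:prelim}

Our terminology follows \cite{Gierz2003,Goubault2013}, and $\N=\{1,2,\dots\}$. For a dcpo $D$, we write $\sigma(D)$ for its Scott topology and $\Sigma D$ for its Scott space. We call $D$ sober, core-compact or locally compact if $\Sigma D$ is so. A $T_0$ space $X$ is always ordered by specialization. Its lattices of open and closed sets are $\Op(X)$ and $\Cl(X)$, and $\cl$ denotes closure in $X$.

\subsection{Locally compact sober spaces}

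We use the following standard facts.

\begin{lemma}[{\cite{HL1978}, \cite[Sections~II-1 and~V-5]{Gierz2003}}]\label{lem:standard}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $L$ is a distributive continuous lattice, then $\Spec L$ is locally compact and sober, and $L\cong\Op(\Spec L)$.
\item In a locally compact space, $U\ll V$ in $\Op(X)$ if and only if $U\subseteq K\subseteq V$ for some compact $K$.
\item A sober space is a dcpo, and its closed sets are Scott closed.
\item In a sober space, the intersection of a filtered family of compact saturated sets is compact, and a closed set meeting every member of the family meets the intersection.
\end{enumerate}
\end{lemma}

\subsection{The median law and the pair property}

\begin{definition}
A $T_0$ space has the \emph{pair property} if, for every compact set $K$, every open set $V\supseteq K$ and every sequence $(x_n)$ in $K$, there are $m\ne n$ such that $\dn x_m\cap\dn x_n\cap V\ne\varnothing$.
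\end{definition}

A repeated term is its own lower bound, so this is the condition in Theorem~\ref{thm:main}(v).

\begin{proposition}\label{prop:scott-median}
For every dcpo $D$, the lattice $\sigma(D)$ satisfies \eqref{eq:M}.
\end{proposition}

\begin{proof}
The inequality $\ge$ holds in every complete lattice. Let $W_i\in\sigma(D)$ for $i\in\N$, and put
\[
V=\Int\bigcap_{i\ne j}(W_i\cup W_j),\qquad V_i=V\cap\bigcap_{j\ne i}W_j .
\]
A point of $V$ lies outside at most one $W_j$. Hence $V=\bigcup_iV_i$, and it suffices to show that each upper set $V_i$ is Scott open.

Let $E$ be directed with $\bigvee E\in V_i$, and choose $e\in E\cap V$. If $e\notin V_i$, then $e\notin W_j$ for exactly one $j$, and $j\ne i$. Since $\bigvee E\in W_j$, some $e'\in E\cap W_j$ lies above $e$. Then $e'\in V_i$.
\end{proof}

\begin{proposition}\label{prop:median-pair}
If $X$ is a $T_0$ space and $\Op(X)$ satisfies \eqref{eq:M}, then $X$ has the pair property.
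\end{proposition}

\begin{proof}
Suppose that $K$, $V$ and $(x_n)$ violate the pair property, and put $W_n=X\setminus\dn x_n$. Then $V\subseteq W_m\cup W_n$ for $m\neq n$. By \eqref{eq:M}, the open sets $O_i=\Int\bigcap_{j\ne i}W_j$ cover $K$. But $x_n\notin O_i$ for $n\ne i$, so no finitely many of them cover $K$, a contradiction.
\end{proof}

\section{Heights and a compact semilattice}\label{sec:heights}

From now until the end of Section~\ref{subsec:closure}, $X$ is a nonempty locally compact sober space with the pair property. In this section we embed $(\Cl(X),\cap)$ in a compact topological semilattice.

\subsection{Heights}

\begin{definition}
A \emph{height} is a lower semicontinuous function $f:X\to[0,1]$ such that $\{f\ge t\}$ is compact for every $t>0$. For $F\in\Cl(X)$, put $f(F)=\sup_{y\in F}f(y)$, with $f(\varnothing)=0$.
\end{definition}

Heights are monotone, so the sets $\{f\ge t\}$ are saturated and $f(\dn y)=f(y)$.

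\begin{lemma}\label{lem:heights}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $K$ is compact and $V\supseteq K$ is open, then some height equals $1$ on $K$ and $0$ outside $V$.
\item A height attains its supremum on every nonempty closed set.
\item If $f$ is a height and $(F_i)$ is a filtered family of closed sets, then $f(\bigcap_iF_i)=\inf_if(F_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By local compactness and recursion along an enumeration of the rationals in $(0,1)$, choose open sets $U_r$ and compact saturated sets $Q_r$ such that $K\subseteq U_r\subseteq Q_r\subseteq V$, and $Q_s\subseteq U_r$ whenever $r<s$. Put $f(y)=\sup\{r:y\in U_r\}$, with $\sup\varnothing=0$. Then $\{f>t\}=\bigcup_{r>t}U_r$ for $t\geq0$. For $0<t\le1$, the set $\{f\ge t\}=\bigcap_{r<t}Q_r$ is compact by Lemma~\ref{lem:standard}(iv).

(ii) We may assume $t=f(F)>0$. Then $F$ meets $\{f\ge s\}$ for $0<s<t$, and Lemma~\ref{lem:standard}(iv) applies.

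(iii) We may assume $t=\inf_if(F_i)>0$. By (ii), every $F_i$ meets the compact set $\{f\ge t\}$. Hence so does $\bigcap_iF_i$.
\end{proof}

The next lemma passes from pairs to infinite families.

\begin{lemma}\label{lem:infinite}
Let $f$ be a height, let $0\le s<t$, and let $(F_n)$ be a sequence of closed sets with $f(F_n)\ge t$ for all $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are $m\ne n$ with $f(F_m\cap F_n)>s$.
\item There is an infinite set $I\subseteq\N$ with $f(\bigcap_{n\in I}F_n)\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $x_n\in F_n$ with $f(x_n)\ge t$ and apply the pair property to $\{f\ge t\}\subseteq\{f>s\}$.

For (ii), fix a nonprincipal ultrafilter $\U$ on $\N$, and put $H(Z)=\lim_{n\to\U}f(Z\cap F_n)$ for $Z\in\Cl(X)$. We claim that
\begin{equation}\label{eq:H}
H(Z)>s\ \Longrightarrow\ \{m:H(Z\cap F_m)>s\}\in\U .
\end{equation}
Suppose this fails for $Z$, and choose $s<r<r'<H(Z)$. Then
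\[
J=\{m:f(Z\cap F_m)>r'\text{ and }H(Z\cap F_m)\le s\}\in\U .
\]
For each $m\in J$, the set $\{n:f(Z\cap F_m\cap F_n)<r\}$ also belongs to $\U$. We can therefore choose $m_1<m_2<\cdots$ in $J$ with $f(Z\cap F_{m_i}\cap F_{m_k})<r$ for $i<k$. This contradicts (i) for the sets $Z\cap F_{m_i}$.

Since $H(X)\ge t>s$, repeated use of \eqref{eq:H} gives $n_1<n_2<\cdots$ with $H(F_{n_1}\cap\dots\cap F_{n_k})>s$ for every $k$. As $f(Z)\ge H(Z)$ for all $Z$, Lemma~\ref{lem:heights}(iii) completes the proof.
\end{proof}

\subsection{Total boundedness}

For a height $f$, define a pseudometric on $\Cl(X)$ by
\[
d_f(F,G)=\sup_{Z\in\Cl(X)}|f(F\cap Z)-f(G\cap Z)| .
\]
It is bounded by $1$, and intersection with a fixed closed set does not increase it. Hence
\begin{equation}\label{eq:lipschitz}
|f(F)-f(G)|\le d_f(F,G),\qquad
d_f(F\cap G,F'\cap G')\le d_f(F,F')+d_f(G,G').
\end{equation}

\begin{proposition}\label{prop:bounded}
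For every height $f$, the pseudometric $d_f$ is totally bounded.
\end{proposition}

\begin{proof}
Otherwise there are $\varepsilon>0$ and closed sets $F_n$ and $Z_{mn}$, for $m<n$, such that $f(F_m\cap Z_{mn})$ and $f(F_n\cap Z_{mn})$ differ by more than $3\varepsilon$. Colour the pair $m<n$ by recording which of these two numbers is larger, together with the least multiple $s$ of $\varepsilon$ that is at least the smaller one. There are finitely many colours. By Ramsey's theorem we may assume that all pairs have the same colour.

If the first number is always larger, put $B_{mn}=F_m\cap Z_{mn}$. For $l<m<n$ we then have $B_{lm}\cap B_{mn}\subseteq F_m\cap Z_{lm}$. If the second is always larger, put $B_{mn}=F_n\cap Z_{mn}$. Then $B_{lm}\cap B_{mn}\subseteq F_m\cap Z_{mn}$. In both cases,
\begin{equation}\label{eq:shift}
f(B_{mn})\ge s+2\varepsilon\quad(m<n),\qquad f(B_{lm}\cap B_{mn})\le s\quad(l<m<n).
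\end{equation}

Put $I_0=\N$. Given an infinite set $I_{k-1}$, let $m_k=\min I_{k-1}$. By Lemma~\ref{lem:infinite}(ii), there is an infinite set $I_k\subseteq I_{k-1}\setminus\{m_k\}$ such that $G_k=\bigcap_{n\in I_k}B_{m_kn}$ satisfies $f(G_k)\ge s+\varepsilon$. If $i<k$ and $n\in I_k$, then $m_k\in I_i$, so $G_i\cap G_k\subseteq B_{m_im_k}\cap B_{m_kn}$. By \eqref{eq:shift}, $f(G_i\cap G_k)\le s$ for all $i<k$. This contradicts Lemma~\ref{lem:infinite}(i).
\end{proof}

\begin{corollary}\label{cor:linked}
Let $K$ be compact and let $V\supseteq K$ be open. Then $K$ is a finite union of sets in each of which any two points have a common lower bound in $V$.
\end{corollary}

\begin{proof}
Take $f$ as in Lemma~\ref{lem:heights}(i). Split $K$ into finitely many sets such that $d_f(\dn a,\dn b)<1$ for $a,b$ in the same set. Taking $Z=\dn a$ in the definition of $d_f$ gives $f(\dn a\cap\dn b)>f(a)-1=0$. Thus $\dn a\cap\dn b$ meets $V$.
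\end{proof}

\subsection{The completion}

By Lemma~\ref{lem:heights}(i), the pseudometrics $d_f$ separate closed sets. Let $S$ be the completion of $\Cl(X)$ in the uniformity they generate. By Proposition~\ref{prop:bounded}, $S$ is a compact Hausdorff space. By \eqref{eq:lipschitz}, intersection extends to a continuous semilattice operation $\wedge$ on $S$, with identity $X$. Each $f$ and each $d_f$ extends continuously to $S$. The extended $f$ is monotone, and \eqref{eq:lipschitz} remains valid.

The order of $S$ is closed. Consequently, increasing nets converge to their suprema and decreasing nets to their infima \cite[Proposition~VI-1.3]{Gierz2003}. By Zorn's lemma, every nonempty closed subset of $S$ has a minimal element.

We identify a point $y$ with $\dn y$, so that $X\subseteq\Cl(X)\subseteq S$ as posets. Thus $a\wedge b$ means $\dn a\cap\dn b$ for $a,b\in X$. The closure of $B\subseteq X$ in $S$ is written $\overline B$, to distinguish it from $\cl B$. Suprema of directed subsets of $X$ are always taken in $X$.

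\begin{lemma}\label{lem:filtered}
A filtered family $(F_i)$ of closed sets converges in $S$ to $F=\bigcap_iF_i$.
\end{lemma}

\begin{proof}
The family converges to some $u\in S$. For every height $f$ and every closed set $Z$, Lemma~\ref{lem:heights}(iii) gives
\[
|f(F_i\cap Z)-f(F\cap Z)|=\lim_k|f(F_i\cap Z)-f(F_k\cap Z)|\le d_f(F_i,u).
\]
Hence $d_f(F_i,F)\le d_f(F_i,u)\to0$.
\end{proof}

Let $M=\{h_1,h_2,\dots\}$ be a nonempty countable set of heights, listed with repetitions if necessary. For $u,v\in S$, put
\[
d_M(u,v)=\sum_i2^{-i}d_{h_i}(u,v),\qquad u\le_Mv\iff d_M(u\wedge v,u)=0 .
\]
The second inequality in \eqref{eq:lipschitz} holds for $d_M$, so $d_M(u,v)=0$ defines a congruence on $S$, and $\le_M$ is the preorder induced by the quotient semilattice. It contains $\le$, is preserved under $d_M$-limits, and does not depend on the enumeration. Every $f\in M$ is $d_M$-continuous and monotone for $\le_M$.

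For $u\in S$, define
\[
E_M(u)=\bigcap\{F\in\Cl(X):u\le_MF\}.
\]
The family on the right contains $X$ and is closed under finite intersections. By Lemma~\ref{lem:filtered} and the definition, respectively,
\begin{equation}\label{eq:E}
u\le_ME_M(u),\qquad E_M(u)\subseteq E_{M'}(u)\quad\text{if }M\subseteq M'.
\end{equation}

\section{Stable points and increasing sequences}\label{sec:chains}

We next approximate suitable elements of $S$ by increasing sequences of points of $X$. Fix a nonempty countable set $M$ of heights, and write $d=d_M$.

\subsection{Stable points}

\begin{definition}
Let $f\in M$. A point $c\in X$ is \emph{$f$-stable} if for every $\varepsilon>0$ there is $t<f(c)$ such that $d(y,c)<\varepsilon$ for all $y\in\dn c$ with $f(y)>t$.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $f\in M$, let $F\in\Cl(X)$, and suppose $f(F)>t\ge0$. Then $F$ contains an $f$-stable point $c$ with $f(c)>t$.
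\end{lemma}

\begin{proof}
Put $F_0=F$ and $t_1=t$. Given a closed set $F_{n-1}$ and $t_n<f(F_{n-1})$, let $T_n=\{y\in F_{n-1}:f(y)>t_n\}$. There is $c_n\in T_n$ such that $d(y,c_n)<1/n$ for every $y\in T_n\cap\dn c_n$. Otherwise $T_n$ would contain a decreasing sequence whose consecutive terms are at distance at least $1/n$, whereas decreasing sequences converge in $S$. Put $F_n=\dn c_n$, and choose $t_{n+1}$ with $t_n<t_{n+1}<f(c_n)$.

The sequence $(c_n)$ decreases, and $\inf_mf(c_m)\ge t_{n+1}>t_n\geq0$ for every $n$. By Lemma~\ref{lem:heights}, there is $c\in\bigcap_m\dn c_m$ with $f(c)=\inf_mf(c_m)$. If $y\le c$ and $f(y)>t_n$, then both $y$ and $c$ lie in $T_n\cap\dn c_n$, so $d(y,c)<2/n$. Thus $c$ is $f$-stable.
\end{proof}

Stability allows a finite chain to be moved below a new point with little loss of height.

\begin{lemma}\label{lem:lowering}
Let $c_1\le\dots\le c_n$ in $X$. Suppose that, for each $k$, we have $f_k\in M$, the point $c_k$ is $f_k$-stable, and $0\le t_k<f_k(c_k)$. Then there is $\varepsilon>0$ with the following property. If $a\in X$ and $d(a\wedge c_n,c_n)<\varepsilon$, then there is a chain $c_1'\le\dots\le c_n'\le a$ in $X$ such that each $c_k'$ is $f_k$-stable, $c_k'\le c_k$, and $f_k(c_k')>t_k$.
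\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, the $d$-continuity of $f_1$ gives $f_1(a\wedge c_1)>t_1$ if $\varepsilon$ is small enough. Apply Lemma~\ref{lem:stable} to $\dn a\cap\dn c_1$.

Let $n>1$, and let $\varepsilon'$ work for $c_1\le\dots\le c_{n-1}$. By stability, choose $t\in[t_n,f_n(c_n))$ such that $y\le c_n$ and $f_n(y)>t$ imply $d(y,c_n)<\varepsilon'$. As in the case $n=1$, if $\varepsilon$ is small enough, then for each $a$ as in the statement there is an $f_n$-stable point $c_n'\in\dn a\cap\dn c_n$ with $f_n(c_n')>t$. Now
\[
d(c_n'\wedge c_{n-1},c_{n-1})=d(c_n'\wedge c_{n-1},c_n\wedge c_{n-1})\le d(c_n',c_n)<\varepsilon' .
\]
Apply the induction hypothesis with $c_n'$ in place of $a$.
\end{proof}

\subsection{Construction of an increasing sequence}

\begin{proposition}\label{prop:chain}
Let $B$ be a lower subset of $X$, let $p\in\overline B$, and put $B_p=\{b\in B:b\le_Mp\}$. Assume that for every $\varepsilon>0$ there is $f\in M$ such that
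\begin{equation}\label{eq:isolating}
f(p)>0,\qquad\text{and}\qquad d(b,p)<\varepsilon\ \text{ for all }b\in B_p\text{ with }f(b)>0 .
\end{equation}
Then $B$ contains an increasing sequence $(b_k)$ with $d(b_k,p)\to0$.
\end{proposition}

\begin{proof}
The set $B_p$ is a lower subset of $X$. We first show that, if $f\in M$ and $f(p)>0$, then $B_p$ contains an $f$-stable point at which $f$ is positive. Choose $a_n\in B$ with $d(a_n,p)<2^{-n}$, and put $G_n=\bigcap_{l\ge n}\dn a_l$. By \eqref{eq:lipschitz} and $p\wedge p=p$, we have $d(a_n\wedge\dots\wedge a_l,p)<2^{1-n}$. Lemma~\ref{lem:filtered} gives $d(G_n,p)\le2^{1-n}$, so $f(G_n)>0$ for large $n$. Since $G_n\le a_l$ for all $l\ge n$, we have $G_n\le_Mp$, and hence $G_n\subseteq B_p$. Lemma~\ref{lem:stable} supplies the required point.

We now construct heights $f_k\in M$, and points $c_k^n\in B_p$ and numbers $t_k^n\ge0$ for $k\le n$, such that:
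\begin{enumerate}[label=\textup{(\alph*)}]
\item $c_1^n\le\dots\le c_n^n$, each $c_k^n$ is $f_k$-stable, and $c_k^{n+1}\le c_k^n$;
\item $t_k^n<f_k(c_k^n)$ and $t_k^n<t_k^{n+1}$;
\item $d(y,c_k^n)<1/n$ for all $y\in\dn c_k^n$ with $f_k(y)>t_k^n$;
\item $d(b,p)<1/k$ for all $b\in B_p$ with $f_k(b)>0$.
\end{enumerate}
Choose $f_1$ by \eqref{eq:isolating} with $\varepsilon=1$, then $c_1^1$ by the first paragraph, and then $t_1^1$ by stability.

Suppose that row $n$ is given. Let $\varepsilon\le1/(n+1)$ be as in Lemma~\ref{lem:lowering} for this row and the numbers $t_k^n$. Choose $f_{n+1}$ by \eqref{eq:isolating} for this $\varepsilon$, and an $f_{n+1}$-stable point $a\in B_p$ with $f_{n+1}(a)>0$. Since $c_n^n\le_Mp$,
\[
d(a\wedge c_n^n,c_n^n)=d(a\wedge c_n^n,p\wedge c_n^n)\le d(a,p)<\varepsilon .
\]
Put $c_{n+1}^{n+1}=a$, and let $c_1^{n+1}\le\dots\le c_n^{n+1}\le a$ be the chain given by Lemma~\ref{lem:lowering}. Then $f_k(c_k^{n+1})>t_k^n$ for $k\le n$. By stability, (b) and (c) hold if each $t_k^{n+1}$ is chosen below and close enough to $f_k(c_k^{n+1})$. This completes the construction.

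Put $F_k=\bigcap_{n\ge k}\dn c_k^n$ and $\tau_k=f_k(F_k)=\inf_nf_k(c_k^n)$. By (a) and (b), $\tau_k>t_k^n\ge0$ for all $n\ge k$. By Lemma~\ref{lem:heights}, the set $F_k\cap\{f_k\ge\tau_k\}$ is nonempty and contains a lower bound of each of its chains. Let $b_k$ be a minimal element of this set. Then $b_k\in B_p$, and $d(b_k,p)<1/k$ by (d).

It remains to prove $b_k\le b_{k+1}$. By (c), $d(b_k,c_k^n)\to0$ as $n\to\infty$, for each $k$. Since $c_k^n\le c_{k+1}^n$, it follows that $b_k\le_Mb_{k+1}$. Hence $f_k(\dn b_k\cap\dn b_{k+1})=f_k(b_k)=\tau_k>0$. This value is attained at some $y\le b_k,b_{k+1}$, and the minimality of $b_k$ forces $y=b_k$.
\end{proof}

\section{Minimal $\sigma$-ideals and the Lawson--Mislove problem}\label{sec:ideals}

An increasing sequence controls only countably many heights. We now treat all heights together. Fix $x\in X$, and put
\[
S_x=\{u\in S:f(u)=1\text{ for every height }f\text{ with }f(x)=1\}.
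\]
This is a closed subset of $S$.

\subsection{Minimal limit elements}

\begin{proposition}\label{prop:p}
Let $B$ be a lower subset of $X$ with $x\in\cl B$. Then there is $p\in\overline B\cap S_x$ such that, for every nonempty countable set $M$ of heights, some increasing sequence $(b_k)$ in $B$ satisfies $E_M(p)\subseteq\dn\bigvee_kb_k$.
\end{proposition}

\begin{proof}
If a net converges to $x$ in $X$, then all its cluster points in $S$ belong to $S_x$, because heights are lower semicontinuous on $X$ and continuous on $S$. Hence the closed set $\overline B\cap S_x$ is nonempty. Let $p$ be a minimal element of it.

We claim that, for each height $f$ and each $n\in\N$, there are a finite set $H(f,n)$ of heights and an open neighbourhood $U(f,n)$ of $x$ such that, for $b\in B\cap U(f,n)$,
\begin{equation}\label{eq:minimal}
d_h(b\wedge p,b)=0\text{ for all }h\in H(f,n)\ \Longrightarrow\ d_f(b,p)<1/n .
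\end{equation}
Otherwise choose a counterexample $b_{H,U}$ for each finite set $H$ and each open neighbourhood $U$ of $x$. These points form a net, with $H$ increasing and $U$ decreasing, which converges to $x$ in $X$. Let $u$ be a cluster point in $S$. Then $u\in\overline B\cap S_x$ and $d_f(u,p)\ge1/n$. Also $d_h(u\wedge p,u)=0$ for every height $h$, so $u\le p$. This contradicts the minimality of $p$.

By \eqref{eq:E}, we may enlarge the given set $M$. Closing off in countably many steps, we may assume the following for every $n$. First, $H(f,n)\subseteq M$ for all $f\in M$. Second, for every finite $M_0\subseteq M$, some $g\in M$ satisfies $g(x)=1$ and vanishes outside $\bigcap_{f\in M_0}U(f,n)$; such heights exist by Lemma~\ref{lem:heights}(i).

Write $M=\{h_1,h_2,\dots\}$. Given $\varepsilon>0$, choose $n$ with $1/n+2^{-n}<\varepsilon$, and take $g$ as above for $M_0=\{h_1,\dots,h_n\}$. Then $g(p)=1$. If $b\in B$, $b\le_Mp$ and $g(b)>0$, then \eqref{eq:minimal} gives $d_{h_i}(b,p)<1/n$ for $i\le n$, so $d_M(b,p)<\varepsilon$. Thus \eqref{eq:isolating} holds.

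Proposition~\ref{prop:chain} yields an increasing sequence $(b_k)$ in $B$ with $d_M(b_k,p)\to0$. Let $c$ be its supremum in $X$. Since $b_k\le c$ for all $k$, we have $p\le_Mc$, that is, $E_M(p)\subseteq\dn c$.
\end{proof}

\subsection{Minimal $\sigma$-ideals}\label{subsec:closure}

\begin{definition}
A \emph{$\sigma$-ideal at $x$} is a lower subset $\J$ of $\Cl(X)$ such that every countable subfamily of $\J$ has an upper bound in $\J$, and $x\in\cl(\bigcup\J)$.
\end{definition}

Viewed as an increasing net, such a family converges in $S$ to its supremum, which we denote by $\nu(\J)$. If $f$ is a height with $f(x)=1$, then $\sup_{F\in\J}f(F)=1$. Hence $\nu(\J)\in S_x$. In the other direction, for $u\in S_x$ put
\[
\I(u)=\{F\in\Cl(X):F\subseteq E_M(u)\text{ for some nonempty countable set }M\text{ of heights}\}.
\]

\begin{lemma}\label{lem:ideal}
Let $u\in S_x$. Then $\I(u)$ is a $\sigma$-ideal at $x$. If $\J$ is a $\sigma$-ideal at $x$ and $u\le\nu(\J)$, then $\I(u)\subseteq\J$.
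\end{lemma}

\begin{proof}
Countable subfamilies of $\I(u)$ are bounded in $\I(u)$ by \eqref{eq:E}. Let $U$ be an open neighbourhood of $x$, and choose a height $f$ with $f(x)=1$ that vanishes outside $U$. By \eqref{eq:E}, $f(E_{\{f\}}(u))\ge f(u)=1$, so $E_{\{f\}}(u)$ meets $U$. This proves the first assertion.

For the second, fix $M$. Choose $F_n\in\J$ such that every member of $\J$ containing $F_n$ is within $1/n$ of $\nu(\J)$ for $d_M$. An upper bound $F\in\J$ of all the $F_n$ satisfies $d_M(F,\nu(\J))=0$. Thus $u\le_MF$, and so $E_M(u)\subseteq F$.
\end{proof}

\begin{proposition}\label{prop:directed}
Every $\sigma$-ideal at $x$ contains a minimal one. If $\J$ is a minimal $\sigma$-ideal at $x$, then every countable subset of $\bigcup\J$ has an upper bound in $\bigcup\J$.
\end{proposition}

\begin{proof}
Let $(\J_\xi)$ be a nonempty chain of $\sigma$-ideals at $x$. The elements $\nu(\J_\xi)$ form a chain in the closed set $S_x$, so their infimum $u$ lies in $S_x$. By Lemma~\ref{lem:ideal}, $\I(u)$ is a $\sigma$-ideal at $x$ contained in every $\J_\xi$. Zorn's lemma gives the first assertion.

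Let $\J$ be minimal, and put $B=\bigcup\J$. This is a lower set with $x\in\cl B$. Every countable subset of $B$ lies in a single member of $\J$. In particular, $B$ contains the suprema of its increasing sequences.

Take $p\in\overline B\cap S_x$ as in Proposition~\ref{prop:p}. For $b\in B$ we have $\dn b\in\J$, so $b\le\nu(\J)$. As the order of $S$ is closed, $p\le\nu(\J)$. Lemma~\ref{lem:ideal} and minimality give $\I(p)=\J$. By the choice of $p$, every member of $\J$ is therefore bounded above by the supremum of an increasing sequence in $B$, which is a point of $B$. The second assertion follows.
\end{proof}

\begin{theorem}\label{thm:closure}
Let $X$ be a locally compact sober space with the pair property, and let $A\subseteq X$. Let $A'$ be the lower set generated by the suprema of increasing sequences in $\dn A$. Then every $x\in\cl A$ lies below the supremum of a countably directed subset of $A'$. In particular, the topology of $X$ is the Scott topology.
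\end{theorem}

\begin{proof}
Proposition~\ref{prop:p}, applied to $\dn A$, gives $p\in S_x$ with $\bigcup\I(p)\subseteq A'$. Choose a minimal $\sigma$-ideal $\J\subseteq\I(p)$ at $x$, and put $D=\bigcup\J\subseteq A'$. By Proposition~\ref{prop:directed}, $D$ is countably directed, and $x\in\cl D\subseteq\dn\bigvee D$.

If $A$ is Scott closed, then $A'=A$ and hence $x\in A$. Thus every Scott-closed set is closed. The converse is Lemma~\ref{lem:standard}(iii).
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:standard} gives (i)$\Rightarrow$(ii), and Proposition~\ref{prop:scott-median} gives (ii)$\Rightarrow$(iii).

Assume (iii). Taking $w_n$ to be the top element for $n\ge4$ turns \eqref{eq:M} into the median law in three variables, so $L$ is distributive \cite[Chapter~II]{Birkhoff1967}. Hence $L\cong\Op(X)$ for the locally compact sober space $X=\Spec L$, and Proposition~\ref{prop:median-pair} gives (v). Theorem~\ref{thm:closure} gives (v)$\Rightarrow$(i).

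To compare (iv) and (v), identify $L$ with $\Op(X)$. Assume (v), and let $U\subseteq K\subseteq V$ with $U,V$ open and $K$ compact. By Corollary~\ref{cor:linked}, there is $r$ such that any list of $r$ points of $K$ has two entries with a common lower bound in $V$. Let $W_1,\dots,W_r$ be open sets, none of which contains $U$, and choose $x_i\in U\setminus W_i$. For some $i\ne j$, the points $x_i$ and $x_j$ have a common lower bound in $V$, and it lies outside $W_i\cup W_j$. This proves (iv).

Conversely, assume (iv), and suppose that $K$, $V$ and $(x_n)$ violate the pair property. Choose an open set $U$ with $K\subseteq U\ll V$. The sets $W_i=X\setminus\dn x_i$ satisfy $V\subseteq W_i\cup W_j$ for $i\ne j$, and none contains $U$. This contradicts (iv).
\end{proof}

Restricting the Hofmann--Lawson duality gives the following.

\begin{corollary}
The category of locally compact sober dcpos and Scott-continuous maps is dually equivalent to the category of continuous lattices satisfying \eqref{eq:M} and frame homomorphisms.
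\end{corollary}

\begin{remark}
A $T_0$ space with jointly continuous binary meets has the pair property: cover $K$ by finitely many open sets $W$ with $W\wedge W\subseteq V$. Thus Theorem~\ref{thm:closure} includes Lawson's result \cite{Lawson1973} that the open upper sets of a compact topological semilattice are its Scott-open sets.
\end{remark}

\section{Consequences}\label{sec:consequences}

\subsection{The $2$-reflection of a core-compact dcpo}

We recall the notions of \cite{BKS2014,HLCK2026}. A Scott-continuous map $e:A\to B$ is \emph{$2$-equable} if $e^{-1}:\sigma(B)\to\sigma(A)$ is an isomorphism. A dcpo $C$ belongs to $\Rtwo$ if every such map induces an isomorphism $[B\to C]\cong[A\to C]$. The order sobrification $\widehat D$ is the dcpo of nonempty irreducible Scott-closed subsets of $D$, and $\eta_D:D\to\widehat D$ sends $y$ to $\dn y$. By \cite[Section~4]{HLCK2026}, the specialization order of every sober space belongs to $\Rtwo$; in particular, $\widehat D\in\Rtwo$.

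\begin{theorem}\label{thm:reflection}
Let $D$ be a core-compact dcpo. Then the sobrification of $\Sigma D$ is $\Sigma\widehat D$, and $\eta_D$ is the $\Rtwo$-reflection of $D$. In particular, $\mathbf L_2D\cong\widehat D$ and $\Gamma(D)\cong\Gamma(\widehat D)$.
\end{theorem}

\begin{proof}
The continuous lattice $\sigma(D)$ satisfies Theorem~\ref{thm:main}(ii). Its spectrum is the sobrification of $\Sigma D$ and has specialization order $\widehat D$. By Theorem~\ref{thm:main}(i), this spectrum is $\Sigma\widehat D$. Hence $\eta_D$ is $2$-equable, so every Scott-continuous map from $D$ to an object of $\Rtwo$ extends uniquely along $\eta_D$. Since $\widehat D\in\Rtwo$, this is the universal property of the reflection.
\end{proof}

Thus the transfinite construction of \cite[Section~7]{HLCK2026} removes no points when $D$ is core-compact. For the next statement, recall that sober dcpos are dominated \cite{HGJX2018}, dominated dcpos are weakly dominated \cite{MHJL2024}, and weakly dominated dcpos belong to $\Rtwo$ \cite[Section~6]{HLCK2026}.

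\begin{corollary}
For a core-compact dcpo $D$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D$ is sober.
\item $D$ is the specialization order of some sober space.
\item $D$ is dominated.
\item $D$ is weakly dominated.
\item $D\in\Rtwo$.
\end{enumerate}
If they fail, then $D$ and $\widehat D$ are non-isomorphic dcpos with isomorphic lattices of Scott-closed sets.
\end{corollary}

\begin{proof}
The results just recalled give (i)$\Rightarrow$(ii)$\Rightarrow$(v) and (i)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v). By Theorem~\ref{thm:reflection}, $\widehat D$ is a sober dcpo with $\Gamma(\widehat D)\cong\Gamma(D)$, and $D\cong\widehat D$ if $D\in\Rtwo$. This gives (v)$\Rightarrow$(i) and the last assertion.
\end{proof}

Non-sober core-compact dcpos exist: an example of Chen is reported in \cite{He2026a}, and He \cite{He2026b} has given a locally compact one. So the Ho--Zhao problem has a negative answer even among locally compact dcpos.

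\subsection{The subprobabilistic powerdomain}

For a dcpo $D$, let $\Val(D)$ be the dcpo of continuous valuations on $\Sigma D$ of total mass at most $1$, ordered pointwise. Its weak and Scott topologies are known to agree when $D$ is quasicontinuous \cite{Goubault2022}.

Suppose that $X=\Sigma D$ is stably compact. Its patch space is then a compact Hausdorff space with a closed order, whose open upper sets are the open sets of $X$. We use the following results of Alvarez-Manilla, Jung and Keimel \cite{AJK2004}. The members of $\Val(D)$ correspond bijectively to the Radon measures of mass at most $1$ on the patch space. The weak topology is stably compact, and its specialization order is the pointwise order. It is generated by the sets $\{\mu:\int g\,d\mu>r\}$, where $g:X\to[0,1]$ is monotone and patch continuous.

\begin{theorem}
If $\Sigma D$ is stably compact, then the weak topology of $\Val(D)$ is its Scott topology. In particular, $\Sigma\Val(D)$ is stably compact.
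\end{theorem}

\begin{proof}
By Theorem~\ref{thm:closure}, it suffices to verify the pair property for the weak topology. Let $\mathcal K\subseteq\mathcal W$ with $\mathcal K$ compact and $\mathcal W$ open. By compactness, there are $\varepsilon>0$ and a finite set $G$ of monotone patch-continuous functions $X\to[0,1]$ such that
\begin{equation}\label{eq:lebesgue}
\mu\in\mathcal K\ \text{ and }\ \int g\,d\rho\ge\int g\,d\mu-2\varepsilon\ \text{ for all }g\in G\quad\Longrightarrow\quad\rho\in\mathcal W .
\end{equation}
The set
\[
T=\{(a,b,c)\in X^3:c\le a,\ c\le b,\ g(c)\ge g(a)-\varepsilon\text{ for all }g\in G\}
\]
is patch compact, and so is its projection $R$ to the first two coordinates.

Cover $X$ by finitely many nonempty patch-closed sets $K$ on which every $g\in G$ varies by at most $\varepsilon/2$. The space $X$ has the pair property by Propositions~\ref{prop:scott-median} and~\ref{prop:median-pair}. Apply Corollary~\ref{cor:linked} to each $K$ and the open set $\bigcap_{g\in G}\{g>\min_Kg-\varepsilon/2\}$. This covers $X$ by finitely many sets $A$ with $A\times A\subseteq R$. Taking patch closures and then differences, we obtain a Borel partition $A_1,\dots,A_r$ of the patch space with $A_i\times A_i\subseteq R$.

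Every sequence in $\mathcal K$ has two terms $\mu,\mu'$, with distinct indices, such that $\sum_i|\mu(A_i)-\mu'(A_i)|<\varepsilon$. Put $m_i=\min\{\mu(A_i),\mu'(A_i)\}$ and, using Radon products, define
\[
\theta=\sum_{m_i>0}\frac{m_i}{\mu(A_i)\mu'(A_i)}\;\mu|_{A_i}\otimes\mu'|_{A_i}.
\]
This measure is concentrated on $R$. Its marginals satisfy $\theta_1\le\mu$ and $\theta_2\le\mu'$ as measures, and $(\mu-\theta_1)(X)<\varepsilon$. Since $T\to R$ is a continuous surjection of compact Hausdorff spaces, $\theta$ lifts to a Radon measure on $T$. Let $\rho$ be its third marginal. By the definition of $T$, we have $\rho(U)\le\min\{\mu(U),\mu'(U)\}$ for every open upper set $U$, and
\[
\int g\,d\rho\ge\int g\,d\theta_1-\varepsilon\ge\int g\,d\mu-2\varepsilon\qquad(g\in G).
\]
By \eqref{eq:lebesgue}, $\rho$ is a common lower bound of $\mu$ and $\mu'$ in $\mathcal W$.
\end{proof}

\section{The role of continuity}\label{sec:continuity}

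We finish by showing that the necessary condition of \cite{CKL2021} is sufficient, and that continuity cannot be omitted from Theorem~\ref{thm:main}. An \emph{identity} here means an equation between terms built from joins and meets of arbitrary arity.

\begin{lemma}\label{lem:quotient}
Let $Y$ be a $T_0$ space such that the map $\eta:Y\to\Sigma\Cl(Y)$, $y\mapsto\dn y$, is continuous. Then $\Op(Y)$ satisfies every identity that holds in the Scott topologies of all dcpos.
\end{lemma}

\begin{proof}
For $\mathcal A\in\Gamma(\Cl(Y))$, the set $q(\mathcal A)=\eta^{-1}(\mathcal A)=\bigcup\mathcal A$ is closed. The map $q:\Gamma(\Cl(Y))\to\Cl(Y)$ preserves intersections. It is lower adjoint to the map sending $F$ to the principal ideal of $F$ in $\Cl(Y)$, so it preserves joins. It sends this principal ideal to $F$, so it is surjective. Taking complements, $\Op(Y)$ is the image of $\sigma(\Cl(Y))$ under a map preserving all joins and meets.
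\end{proof}

\begin{corollary}
A distributive continuous lattice $L$ satisfies the conditions of Theorem~\ref{thm:main} if and only if the Scott and upper topologies of $L^{\mathrm{op}}$ agree.
\end{corollary}

\begin{proof}
Chen, Kou and Lyu \cite{CKL2021} proved that these topologies agree on $\Gamma(D)$ for every core-compact dcpo $D$. This gives necessity. Conversely, let $X=\Spec L$, so that $L^{\mathrm{op}}\cong\Cl(X)$. The map $y\mapsto\dn y$ is always continuous for the upper topology of $\Cl(X)$. If this is the Scott topology, then Lemma~\ref{lem:quotient} and Proposition~\ref{prop:scott-median} give \eqref{eq:M}.
\end{proof}

\begin{theorem}
There is a countable $T_0$ space $Y$ such that $\Op(Y)$ satisfies every identity that holds in the Scott topologies of all dcpos, but is not isomorphic to any of them.
\end{theorem}

\begin{proof}
Order $Y=\N\times\N$ by putting $(l,m)<(k,n)$ if $l>k$ and $m\le n$. Call $\{k\}\times\N$ the $k$-th row. Take as closed sets $Y$ itself and the lower sets that meet every row in a finite set. This defines a $T_0$ topology whose specialization order is the given order.

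Let $\mathcal A\subseteq\Cl(Y)$ be Scott closed. The lower set $\bigcup\mathcal A$ is closed if it meets every row finitely. If it has infinitely many points in row $k$, then $\mathcal A$ contains the closed set $\{(l,m):l>k,\ m\le n\}$ for every $n$. These sets form a chain with supremum $Y$ in $\Cl(Y)$, so $\bigcup\mathcal A=Y$. In either case $\bigcup\mathcal A$ is closed, and Lemma~\ref{lem:quotient} applies.

A nonempty proper closed set $F$ has a maximal point $a$, and it is the union of the closed sets $\dn a$ and $F\setminus\{a\}$. Hence every irreducible closed set other than $Y$ is principal, and the irreducible closed sets satisfy the ascending chain condition.

Suppose $\Op(Y)\cong\sigma(D)$ for a dcpo $D$. Then $D$ is nonempty and embeds in the poset of irreducible closed subsets of $Y$, so it also satisfies the ascending chain condition. For $e\in D$, the set $\up e$ is therefore Scott open, and it is not a union of strictly smaller open sets. On the other hand, a nonempty open subset $U$ of $Y$ meets every row. Given $a\in U$, choose $b\in U$ in a later row. Then $U\setminus\dn b$ is a strictly smaller open set containing $a$. So every nonempty open subset of $Y$ is a union of strictly smaller open sets, a contradiction.
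\end{proof}

\end{document}
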